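\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Col}{\mathrm{Col}(\omega,{<}\kappa)}
\newcommand{\NL}{\mathbf{NL}}
\newcommand{\NR}{\mathbf{NR}}
\newcommand{\NB}{\mathbf{NB}}
\newcommand{\SPA}{\mathbf{SPA}}
\newcommand{\IPA}{\mathbf{IPA}}

\begin{document}

\title{Lebesgue measurability and non-Ramsey sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dubey and Laguzzi that a non-Ramsey set can exist while all sets of reals are Lebesgue measurable. The model is obtained from Solovay's by forcing once with countable sets of reals. It satisfies DC, and the same generic set also lacks the Baire property.
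\end{abstract}

\maketitle

\section{Introduction and basic definitions}

Ranking all infinite utility streams equitably and efficiently requires some choice. Such a ranking yields a non-Ramsey set (Lauwers \cite{Lau}) and a non-measurable set (Zame \cite{Zame}). In comparing these fragments of AC, Dubey and Laguzzi \cite{DL} arrived at the following theorem: given an inaccessible cardinal, there is a model of ZF with a non-Ramsey set in which every set of reals is Lebesgue measurable. We know of two routes to it in the literature:
\begin{itemize}
\item The construction in \cite{DL} follows Shelah \cite{Sh85} and Judah and Ros\l anowski \cite{JR}. It is an iteration of inaccessible length which amalgamates Boolean algebras and closes a set of names under the resulting automorphisms.
\item Horowitz and Shelah \cite[Theorem 15]{HS}, again by amalgamation, and Larson and Zapletal \cite[Example 14.3.6]{LZ}, within their theory of extensions of the Solovay model, obtain a mad family together with the measurability of all sets. By a recent theorem of He, Luo and Zhang \cite[Theorem 1.1]{HLZ}, these models contain a non-Ramsey set.
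\end{itemize}

Here we add the non-Ramsey set directly to Solovay's model, using its countable initial segments under eventual domination as conditions. The only time we have to combine two conditions, we take their union. There is no transfinite iteration, amalgamation, mad family or general preservation theorem. Beyond basic forcing, we use only the textbook facts (S1)--(S4) of Section \ref{sec:collapse}.

The underlying ideas have earlier sources. Playing unbounded reals against the $\w^\w$-bounding property of random forcing is Shelah's idea \cite{Sh85}, used also in \cite{JR} and \cite{HS}. Analysing a $\sigma$-closed extension of the Solovay model through mutually generic conditions is the method of Larson and Zapletal \cite{LZ} (see also \cite{Zap}), and Lemma \ref{lem:decide} is a balance argument in their sense. As we recall it, their book also derives Shelah's model of measurability without the Baire property from a Luzin-type forcing with side conditions. Our poset is a pared-down relative of such forcings. Our contribution is the reduction of the theorem to three short lemmas about this poset.

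\medskip

We identify subsets of $\w$ with their characteristic functions. A set $X\subseteq[\w]^\w$ is \emph{non-Ramsey} if for each $F\in[\w]^\w$ both $X$ and its complement meet $[F]^\w$. As in \cite{DL}, we use the following abbreviations:
\begin{itemize}
\item $\NR$: some subset of $[\w]^\w$ is non-Ramsey;
\item $\NL$: some subset of $2^\w$ is not Lebesgue measurable;
\item $\NB$: some subset of $2^\w$ lacks the Baire property.
\end{itemize}

For $f,g\in\w^\w$, write $f\le^* g$ if $f(n)\le g(n)$ for all but finitely many $n$. In such comparisons, an element of $[\w]^\w$ stands for its increasing enumeration.

\begin{definition}
Let $X\subseteq\w^\w$ and let $M$ be a transitive model of ZFC.
\begin{itemize}
\item $X$ is \emph{bounded} if there is $g$ with $f\le^* g$ for all $f\in X$.
\item $d$ \emph{dominates} $X$ if $f+1\le^* d$ for all $f\in X$.
\item $x$ is \emph{unbounded over $M$} if $x\not\le^* f$ for all $f\in M\cap\w^\w$.
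\end{itemize}
\end{definition}

By diagonalization, every countable $X$ is dominated by some $d\in[\w]^\w$. Such a $d$ is not $\le^*$ any member of $X$. Bounded subsets of $[\w]^\w$ are meager in $2^\w$, while every set of the form $[F]^\w$ with $F$ infinite is unbounded.

\section{Forcing with initial segments}

\subsection{The L\'evy collapse}\label{sec:collapse}

Let $V\models\mathrm{ZFC}$, let $\kappa$ be inaccessible in $V$, and let $G$ be $\Col$-generic over $V$. Put $W:=L(\mathbb R)^{V[G]}$. Unless otherwise stated we work in $V[G]$.

A \emph{small extension} of $M$ is a model $M[g]$, where $g\in V[G]$ is $M$-generic for a poset in $M$ of rank below $\kappa$. A \emph{small model} is a small extension of $V$. Small extensions of small models are again small models. A set is \emph{definable over $M$} if it is definable in $V[G]$ from parameters in $M$.

The following facts are classical; see \cite{Sol} and \cite[Chapters 15 and 26]{Jech}. In them, $M$ is any small model.
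\begin{itemize}
\item[(S1)] Every set in $M$ of rank below $\kappa$ is countable in $V[G]$. Every real of $V[G]$ lies in a small extension of $M$.
\item[(S2)] For every formula $\varphi$ and $a\in M$, we have $V[G]\models\varphi(a)$ if and only if, in $M$, the poset $\Col$ forces $\varphi(\check a)$.
\item[(S3)] $W\models\mathrm{ZF}+\mathrm{DC}+\neg\NL$. Every element of $W$ is definable in $V[G]$ from a real and ordinals.
\item[(S4)] Almost every $r\in2^\w$ is random over $M$. For such $r$ the model $M[r]$ is small, and each function in $M[r]\cap\w^\w$ is $\le^*$ some function in $M$.
\end{itemize}

\subsection{The generic set}

\begin{definition}
Let $\PP$ consist of all countable subsets of $[\w]^\w$, ordered by
\[
q\le p\quad\Longleftrightarrow\quad q\supseteq p\ \text{ and }\ x\not\le^* y\text{ for all }x\in q\setminus p\text{ and }y\in p.
\]
\end{definition}

Thus $q\le p$ says that $p$ is a $\le^*$-downward closed subset of $q$. This relation is transitive, and the union of a descending $\w$-sequence of conditions is a lower bound for it. Conditions are coded by reals, so $\PP$ is the same in $W$ and in $V[G]$. Forcing with $\PP$ always means forcing over $W$.

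Let $H$ be $\PP$-generic over $W$, and put
\[
N:=W[H],\qquad Y:=\bigcup H.
\]
Since $\PP$ is $\sigma$-closed and $W$ satisfies DC, the model $N$ satisfies $\mathrm{ZF}+\mathrm{DC}$ and has the same reals as $W$. The Appendix recalls the standard argument.

\begin{lemma}\label{lem:split}
If $X\in W$ is an unbounded subset of $[\w]^\w$, then $X\cap Y\ne\emptyset$ and $X\setminus Y\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $p\in\PP$. Since $p$ is bounded and $X$ is not, some $y\in X$ is not $\le^*$ any member of $p$. Since $X$ is uncountable, we can choose $x\in X\setminus(p\cup\{y\})$. Let $d\in[\w]^\w$ dominate $p\cup\{x\}$, and put $q:=p\cup\{y,d\}$. Then $q\le p$. As $x\notin q$ and $x\le^* d\in q$, no extension of $q$ contains $x$. So $q$ forces $y\in\dot Y$ and $x\notin\dot Y$, and the lemma follows by density.
\end{proof}

\begin{corollary}\label{cor:irregular}
In $N$, the set $Y$ is non-Ramsey and lacks the Baire property.
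\end{corollary}

\begin{proof}
For the first assertion, apply Lemma \ref{lem:split} to each $[F]^\w$. If $Y$ had the Baire property, then $Y$ or $[\w]^\w\setminus Y$ would contain a non-meager $G_\delta$ set. That set is unbounded, and it lies in $W$ because it is coded by a real. This contradicts Lemma \ref{lem:split}.
\end{proof}

\subsection{Deciding with a dominating real}

The next lemma rests on the familiar fact that an unbounded real stays unbounded over a mutually generic extension. We include the proof of that fact.

\begin{lemma}\label{lem:product}
Let $M$ be a small model, and let $S_0,S_1\subseteq\PP$ be non-empty and definable over $M$. Then there are $s_0\in S_0$ and $s_1\in S_1$ such that, for $i=0,1$, if $x\in s_i$ is unbounded over $M$, then $x\not\le^* y$ for all $y\in s_{1-i}$.
\end{lemma}

\begin{proof}
Let $\varphi_i(\,\cdot\,,a_i)$ define $S_i$, where $a_i\in M$. By (S1), some member of $S_i$ lies in a small extension of $M$. Apply (S2) to that extension, and then the forcing theorem. After restricting below a condition, we get a poset $\QQ_i\in M$ of rank below $\kappa$ and a $\QQ_i$-name $\dot s_i\in M$ such that, over $M$,
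\[
\QQ_i\Vdash\text{``$\Col$ forces $\varphi_i(\dot s_i,a_i)$''}.
\]
By (S1), only countably many subsets of $\QQ_0\times\QQ_1$ lie in $M$, so $V[G]$ contains an $M$-generic filter $g_0\times g_1$ for this product. Put $s_i:=\dot s_i[g_i]$. Then $s_i\in S_i$, by (S2) for $M[g_i]$.

By symmetry it suffices to treat $i=0$. Suppose that $x\in s_0$, $y\in s_1$ and $x\le^* y$. Take a $\QQ_0$-name $\dot x$ for $x$ and a $\QQ_1$-name $\dot y$ for $y$, both forced to be in $\w^\w$. Fix $k\in\w$ and $(t,u)\in g_0\times g_1$ forcing $\dot x(n)\le\dot y(n)$ for all $n\ge k$. Working in $M$, choose for each $n$ a condition $u_n\le u$ and a number $h(n)$ with $u_n\Vdash\dot y(n)=h(n)$. For $n\ge k$, the pair $(t,u_n)$ forces $\dot x(n)\le h(n)$. Since $\dot x$ is a $\QQ_0$-name, $t$ alone forces this. Hence $x\le^* h\in M$, and $x$ is not unbounded over $M$.
\end{proof}

\begin{lemma}\label{lem:decide}
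Let $M$ be a small model, let $p\in\PP\cap M$, and let $d\in[\w]^\w$ dominate $M\cap\w^\w$. Then $q:=p\cup\{d\}$ extends $p$. Moreover, $q$ decides ``$\check r\in\dot A$'' for every $r\in M\cap2^\w$ and every $\PP$-name $\dot A\in W$ definable over $M$.
\end{lemma}

\begin{proof}
The real $d$ is unbounded over $M$ and $p\subseteq M$, so $q\le p$. Put
\[
T:=\{s\in\PP: s\supseteq p\text{ and every member of $s\setminus p$ is unbounded over }M\}.
\]
Every $s\le q$ belongs to $T$. Indeed, each $x\in s\setminus p$ either equals $d$ or satisfies $x\not\le^* d$, and in both cases $x$ is unbounded over $M$.

Suppose that $q$ does not decide the statement. Then the sets
\[
S_0:=\{s\in T:s\Vdash\check r\notin\dot A\},\qquad
S_1:=\{s\in T:s\Vdash\check r\in\dot A\}
\]
are non-empty. They are definable over $M$: the parameters $p$ and $M\cap\w^\w$ of $T$ lie in $M$, and $W$ and its forcing relation are definable in $V[G]$.

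Take $s_0,s_1$ from Lemma \ref{lem:product}. If $x\in s_i\setminus s_{1-i}$, then $x\notin p$, so $x$ is unbounded over $M$. Therefore $x$ is not $\le^*$ any member of $s_{1-i}$. This says that $s_0\cup s_1$ extends both $s_0$ and $s_1$, which is impossible because they force contradictory statements.
\end{proof}

\section{The welfare-regularity diagram}

Following \cite{DL}, we mark a statement by $\square$ if it holds in a given model and by $\blacksquare$ if it fails there.

\subsection{A model for $\NL=\blacksquare$, $\NR=\square$, $\NB=\square$}

\begin{theorem}\label{thm:main}
Let $\kappa$ be inaccessible and let $N$ be the model defined above. Then
\[
N\models\mathrm{ZF}+\mathrm{DC}+\NR+\NB+\neg\NL.
\]
\end{theorem}

\begin{proof}
By Corollary \ref{cor:irregular}, only $\neg\NL$ remains. Let $\dot A\in W$ be a name for a subset of $2^\w$, and let $p\in\PP$. We find $q\le p$ forcing that $\dot A$ is measurable.

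By (S1) and (S3), there is a small model $M$ such that $p\in M$ and $\dot A$ is definable over $M$. Choose $d\in[\w]^\w$ dominating the countable set $M\cap\w^\w$, and put
\[
q:=p\cup\{d\}\le p,\qquad B:=\{r\in2^\w:q\Vdash\check r\in\dot A\}.
\]
The set $B$ belongs to $W$. By (S3) and (S4), there are a Borel set $B'$ and a Borel null set $Z$ such that $Z$ contains $B\mathbin{\triangle}B'$ and all reals not random over $M$.

Let $r\in 2^\w\setminus Z$. By (S4), the model $M[r]$ is small and $d$ dominates $M[r]\cap\w^\w$. So Lemma \ref{lem:decide}, applied to $M[r]$, shows that $q$ decides ``$\check r\in\dot A$''. The decision is positive exactly when $r\in B'$. Since $\PP$ adds no reals, $q$ forces $\dot A\mathbin{\triangle}B'\subseteq Z$.
\end{proof}

\begin{remark}
The inaccessible cardinal is also the hypothesis of the construction in \cite{DL}. It cannot be removed from Theorem \ref{thm:main}, since $\mathrm{ZF}+\mathrm{DC}+\neg\NL$ implies that $\w_1$ is inaccessible in $L$ \cite{Sh84}.
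\end{remark}

\begin{remark}
It matters that $T$ is defined by unboundedness. Sublemma 1 in the April 2020 version of \cite{DL} asserts that a dominating real stays dominating over the other factor of a product. This cannot hold as stated, because two mutually generic dominating reals would then dominate each other. Our argument does not depend on that assertion.
\end{remark}

\subsection{Infinite Pareto and anonymity}

The proof of the theorem is complete. We now determine the status of the welfare principles in $N$.

A \emph{total social welfare relation} on $2^\w$ is a total preorder $\precsim$, with strict part $\prec$ and indifference $\sim$. It is \emph{anonymous} if exchanging two coordinates of a stream always gives an indifferent stream. It satisfies \emph{strong Pareto} if $x\subsetneq y$ implies $x\prec y$, and \emph{infinite Pareto} if this holds whenever $y\setminus x$ is infinite. Let $\SPA$ and $\IPA$ assert that there is an anonymous total social welfare relation satisfying strong Pareto and infinite Pareto, respectively. Clearly $\SPA$ implies $\IPA$.

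Dubey and Laguzzi leave open whether $\IPA$ holds in their model of $\NR\wedge\neg\NL$. The next proposition shows that it fails in every such model of DC. The category half is their result, which they obtain in a finer form using Mathias--Silver trees. The opening zero--one argument follows \cite{Zame} and \cite{DL}.

\begin{proposition}[$\mathrm{ZF}+\mathrm{DC}$]\label{prop:ipa}
$\IPA$ implies both $\NL$ and $\NB$.
\end{proposition}

\begin{proof}
Let $\precsim$ witness $\IPA$, and put $E:=\{(x,y):x\prec y\}$. This set is disjoint from its mirror image, and it is invariant under applying one finite permutation to both $x$ and $y$. Under each of $\neg\NL$ and $\neg\NB$ we find $x\sim y$ with $x\subseteq y$ and $y\setminus x$ infinite, contrary to infinite Pareto.

Assume $\neg\NL$. By the Hewitt--Savage law \cite{HeSa}, a measurable set of i.i.d.\ sequences that is invariant under finite permutations is null or conull. So $E$ and its mirror image are null. By totality and Fubini's theorem, some $\sim$-class $C$ is conull.

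Choose $x$ by fair coin tossing. Obtain $y\supseteq x$ by adding each $n$, independently, with probability $1/(n+2)$. The events $n\in y$ are independent, with probabilities $\frac12+\varepsilon_n$, where $\varepsilon_n=1/(2n+4)$. Since $\sum\varepsilon_n^2<\infty$, the law of $y$ is equivalent to that of $x$ by Kakutani's theorem \cite{Kak}. Hence $x,y\in C$ almost surely. Since $\sum\varepsilon_n=\infty$, the second Borel--Cantelli lemma shows that $y\setminus x$ is almost surely infinite.

Assume $\neg\NB$. The topological zero--one law and the Kuratowski--Ulam theorem \cite[8.46 and 8.41]{Kec} give a comeager $\sim$-class $C$ in the same way. By \cite[Theorem 2.2.4]{BJ}, there are $w\subseteq\w$ and a partition of $\w$ into finite non-empty intervals $I_k$ such that $C$ contains every set agreeing with $w$ on infinitely many $I_k$. Take $x:=w\cap\bigcup_k I_{2k}$ and $y:=x\cup\bigcup_k I_{2k+1}$.
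\end{proof}

The implications from the diagram of \cite{DL} among these five statements, and the values of the statements in $N$, are therefore as follows.
\[
\begin{array}{ccccc}
\NL&&\NB&&\\
\uparrow&&\uparrow&&\\
\SPA&\rightarrow&\IPA&\rightarrow&\NR
\end{array}
\qquad\qquad
\begin{array}{ccccc}
\blacksquare&&\square&&\\
\uparrow&&\uparrow&&\\
\blacksquare&\rightarrow&\blacksquare&\rightarrow&\square
\end{array}
\]
In particular, $N$ also shows that Lauwers' implication $\IPA\Rightarrow\NR$ does not reverse.

\section{Concluding remarks}

Lemmas \ref{lem:split}, \ref{lem:product} and \ref{lem:decide} do not mention measure. Measurability passes from $W$ to $N$ because one real $d$ dominates $M[r]\cap\w^\w$ for almost all $r$ at once. This step fails for Cohen and Mathias reals, in agreement with Corollary \ref{cor:irregular}.

Dubey and Laguzzi ask for a model of $\IPA\wedge\neg\SPA$. We do not answer that question. Proposition \ref{prop:ipa} does show that, under DC, such a model cannot be obtained by making all sets measurable and appealing to Zame's theorem.

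\section*{Appendix: on $\sigma$-closed forcing over $W$}

As a generic extension of a model of ZF, the model $N$ satisfies ZF. We check the two other properties used above.

Suppose $p$ forces $\dot x\in2^\w$. Using DC in $W$, choose $p\ge p_0\ge p_1\ge\cdots$ such that $p_n$ decides $\dot x(n)$. Then $\bigcup_n p_n$ forces $\dot x$ to equal a real of $W$. So $\PP$ adds no reals.

Suppose $p$ forces that $\dot R$ is a relation on a non-empty set $\dot X$ under which every element has a successor. Using DC in $W$, choose pairs $(p_n,\tau_n)\in\PP\times\mathrm{dom}(\dot X)$ such that $p\ge p_0\ge p_1\ge\cdots$, $p_n\Vdash\tau_n\in\dot X$ and $p_{n+1}\Vdash\tau_n\mathrel{\dot R}\tau_{n+1}$. Then $\bigcup_n p_n$ forces that $\langle\tau_n:n\in\w\rangle$ is an infinite $\dot R$-path. So $N$ satisfies DC.

\end{document}
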